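\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathfrak K}
\newcommand{\M}{\mathfrak M}
\newcommand{\cS}{\mathcal S}
\newcommand{\mi}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bf INFINITE-DIMENSIONAL DYSON BROWNIAN MOTION\\ BY CHARACTERISTICS AND BARRIERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

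\begin{document}
\maketitle

\begin{abstract}
We give short proofs of both main theorems of Assiotis and Li on unscaled limits of Dyson Brownian motion. For $\beta=2$, one martingale estimate along a Burgers characteristic gives convergence on path space, with no separation hypothesis. Together with a bound on particle counts, it gives the Markov property for all simple symmetric initial data with counting exponent below two. An explicit contour gives relaxation to the extended sine process. For $\beta\ge1$, a pathwise barrier and a weighted $\ell^1$ inequality give almost sure convergence to the unique strong solution of the infinite equation. Tsai's well-posedness theorem is not used.
\end{abstract}

\section{Introduction}

\subsection{Setting and motivation}
For $\beta\ge1$, a finite interval $I\subset\Z$ and independent standard Brownian motions $(B_i)_{i\in\Z}$, Dyson Brownian motion \cite{Dyson} is the solution of
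\begin{equation}\label{dbm}
\dd X_i=\dd B_i+\frac\beta2\mu_i^I(X)\dd t,\qquad
\mu_i^I(y)=\sum_{j\in I\setminus\{i\}}\frac1{y_i-y_j},\qquad i\in I.
\end{equation}
Its infinite-particle version was studied at equilibrium by Spohn \cite{Spohn} and Osada \cite{Osada}. Explicit initial data were treated by Katori and Tanemura \cite{KT} for $\beta=2$ and by Tsai \cite{Tsai} for $\beta\ge1$. Assiotis and Li \cite{AL} showed that particles which escape to infinity as $I$ grows leave two further parameters in the limit, and they described the resulting dynamics in two theorems.

Their proofs use a complex Brownian representation, uniform one-point density estimates, a global analysis of a limiting phase, and a block analysis of the gap process built on \cite{Tsai}. We prove both theorems without these ingredients. We know of no other proof; the later paper \cite{AL2} concerns different evolutions.

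\subsection{Main results}
Let $\M$ be the space of locally finite point configurations on $\R$ with the vague topology, and let $\HH$ be the upper half-plane. Sums and products over configurations count multiplicity.

\smallskip\noindent\textbf{Extended initial data.}
Fix $b>0$. An element $\upsilon$ of the space $\Upsilon_b$ of \cite{AL} consists of numbers $\gamma_1\in\R$, $\gamma_2\ge0$ and a root configuration $\xi\in\M$, with no atom at $\pm b$, such that $\delta=\gamma_2+\sum_{|x|>b}x^{-2}<\infty$. Convergence in $\Upsilon_b$ entails the following, which is all we use. The numbers $\gamma_1,\delta$ converge. The roots in $(-b,b)$ are eventually constant in number and converge. The reciprocals of the other roots of each sign, listed by decreasing modulus and padded with zeros, converge coordinatewise. Put $\tau(\upsilon)=1/\gamma_2\in(0,\infty]$ and
\[
E_\upsilon(z)=e^{-\gamma_1z-\gamma_2z^2/2}\prod_{x\in\xi,\,|x|<b}(z-x)\prod_{x\in\xi,\,|x|>b}(1-z/x)e^{z/x}.
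\]
This function determines the kernel $\K_\upsilon$ written in \eqref{kernel}.

Let $\mathfrak N$ be the set of $\xi$ for which $\sum_{|x|>b}x^{-2}<\infty$ and $p_b(\xi)=\lim_{\mathbb N\ni R\to\infty}\sum_{b<|x|\le R}1/x$ exists. For $\xi\in\mathfrak N$, write $\Xi_\xi$ for the process with roots $\xi$, $\gamma_1=p_b(\xi)$ and $\gamma_2=0$.

\smallskip\noindent\textbf{Initial conditions and scales for relaxation.}
For $0<q<2$, $c>0$ and $\epsilon\in\{0,1\}$ consider
\begin{equation}\label{power}
\xi=\epsilon\delta_0+\sum_{j\ge1}(\delta_{a_j}+\delta_{-a_j}),\qquad 0<a_1<a_2<\cdots,\qquad a_j\sim(j/c)^{1/q}.
\end{equation}
Set $n_T=\max\{n:a_n^2\le Tn\}$, $\sigma_T=\sqrt{T/n_T}$ and $u_q=(q\pi/\sin(\pi q/2))^{1/(2-q)}$. With $h_t(x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/2t}$, the extended sine process of density $u_q/\pi$ has kernel
\[
\K_{\sin}(s,x;t,y)=\frac1{2\pi}\int_{-u_q}^{u_q}e^{(t-s)k^2/2+\mi k(y-x)}\dd k-\mathbf 1_{s>t}h_{s-t}(x,y).
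\]

\begin{thmA}
Let $\beta=2$.
\begin{enumerate}
\item[(i)] For $\upsilon\in\Upsilon_b$, $\K_\upsilon$ is the kernel of a determinantal process $\Xi_\upsilon$ on $(0,\tau(\upsilon))$, which is a limit of finite Dyson Brownian motions. If $\upsilon^N\to\upsilon$, the kernels converge locally uniformly in space at fixed times in $(0,\tau(\upsilon))$, and the finite-dimensional distributions converge.
\item[(ii)] Fix the roots and put $A_t=1-\gamma_2t$. As a process on $(0,1/\gamma_2)$, $\Xi^{\gamma_1,\gamma_2}(t)$ has the law of the image of $\Xi^{0,0}(t/A_t)$ under $x\mapsto A_tx-\gamma_1t$.
\item[(iii)] $\Xi_\upsilon$ has a continuous version on $[0,\tau(\upsilon))$ starting from $\xi$. If $\upsilon^N\to\upsilon$, the processes converge in law in $C([0,T],\M)$ for all $T<\tau(\upsilon)$. Suppose also that $\xi$ is infinite, $\gamma_2(\upsilon^N)=0$, and the root configurations $\xi^N$ are simple with
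\begin{equation}\label{sep}
\sum_{y\in\xi^N,\ y\ne\pm x}|y^2-x^2|^{-1}\le\eps_{\rm sep}(|x|),\qquad x\in\xi^N,
\end{equation}
where $\eps_{\rm sep}$ decreases to zero. Then $\gamma_2(\upsilon)=0$, and convergence holds in $C([0,\infty),\M)$.
\item[(iv)] Let $\xi$ be simple and symmetric, with $\xi([-R,R])=O(R^q)$ for some $q<2$. Then $\Xi_\xi(t)\in\mathfrak N$ almost surely for each $t$, and $\Xi_\xi$ is Markov. Its transition from $\eta$ in time $s$ is the law of $\Xi_\eta(s)$.
\item[(v)] Under \eqref{power}, the image of $\Xi_\xi(T+\sigma_T^2t)$ under $x\mapsto x/\sigma_T$ converges in finite-dimensional distributions to the extended sine process as $T\to\infty$. The difference between its kernel and $\K_{\sin}$ tends to zero locally uniformly on $\R^4$.
\end{enumerate}
\end{thmA}
\begin{proof}
Parts (i) and (iii) follow from Proposition~\ref{p:kernel}, Theorem~\ref{t:path} and Lemma~\ref{l:sep}. Part (ii) is proved in Section~\ref{s:gamma}, part (iv) in Section~\ref{s:markov} and part (v) in Section~\ref{s:sine}.
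\end{proof}

\noindent\textbf{Regular labelled data.}
Fix $\kappa\in(0,1)$, $\rho>0$, $p>1$, and put $\theta=1-\kappa$. A strictly increasing sequence $(x_i)_{i\in\Z}$ is \emph{regular} with mean gap $\rho$ if
\begin{equation}\label{reg}
\sup_{m\ne0}\frac{|x_m-x_0-\rho m|}{|m|^\theta}<\infty,\qquad
\sup_{m\ge1}\frac1m\sum_{|i|\le m}(x_{i+1}-x_i)^p<\infty.
\end{equation}
A continuous, strictly ordered path is regular if both suprema are bounded on compact time intervals. These are the classes $\mathcal L^p_{\kappa,\rho}$ and $\mathcal P^p_{\kappa,\rho}$ of \cite{AL}. For regular $y$ put $\mu_i(y)=\lim_K\sum_{0<|j-i|\le K}(y_i-y_j)^{-1}$.

Let $x$ be regular. Let $(x_i^N)_{i\in I_N}$ be strictly increasing, where the $I_N$ are finite intervals, each $i$ lies in $I_N$ eventually, and $x_i^N\to x_i$. Assume:
\begin{enumerate}
\item[(H1)] The gaps of the $x^N$ are uniformly bounded above. For large $N$ they dominate the gaps of one fixed regular sequence $\underline x$, of any mean gap.
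\item[(H2)] For some $b>0$ different from all $|x_i|$ and $|x_i^N|$, the following limit exists:
\[
\gamma=\lim_{N}\sum_{|x_i^N|>b}\frac1{x_i^N}-\lim_{K}\sum_{|i|\le K,\ |x_i|>b}\frac1{x_i}.
\]
\end{enumerate}

\begin{thmB}
Let $\beta\ge1$ and let $X^N$ solve \eqref{dbm} from $x^N$, with the same Brownian motions for all $N$. Almost surely each $X_i^N$ converges locally uniformly in time to $X_i$, where $X$ is a regular strong solution of
\begin{equation}\label{isde}
\dd X_i=\dd B_i+\frac\beta2(\mu_i(X)-\gamma)\dd t,\qquad X_i(0)=x_i,\quad i\in\Z.
\end{equation}
Pathwise uniqueness holds among adapted regular solutions. Almost surely $S_t^N(z)=\sum_i(X_i^N(t)-z)^{-1}$ converges locally uniformly on $[0,\infty)\times\HH$ to $S_t(z)=\gamma+\lim_R\sum_{|i|\le R}(X_i(t)-z)^{-1}$. Moreover
\begin{equation}\label{burgers}
\dd S_t=\dd U_t+\Big(\frac\beta4\partial_z(S_t^2)+\frac{2-\beta}4\partial_z^2S_t\Big)\dd t,
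\end{equation}
where $U$ is a holomorphic local-martingale field. If $S$ and $U$ are extended by reflection, so that $U(\bar w)=\overline{U(w)}$, then
\begin{equation}\label{bracket}
\dd\langle U(z),U(w)\rangle_t=\partial_z\partial_w\frac{S_t(z)-S_t(w)}{z-w}\dd t,\qquad z,w\in\C\setminus\R.
\end{equation}
\end{thmB}
\begin{proof}
See Propositions~\ref{p:cauchy} and~\ref{p:collision} and Section~\ref{s:finish}.
\end{proof}

\noindent\textbf{Relation to previous results.}
These statements contain Theorems A and B of \cite{AL}. There, path convergence is proved under \eqref{sep}. The Markov property is proved for symmetric data with either a minimum spacing or two-sided local counting bounds; both classes satisfy the hypothesis of (iv). The hypotheses of Theorem B there imply (H1), with $\underline x$ having the gaps $\inf_{N\ge N_0}(x^N_{i+1}-x^N_i)$. We do not treat the results of \cite{AL} outside these two theorems.

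\subsection{Strategy of proof}
For $\beta=2$ the state variable is $S=-E'/E$, and a bound on the single number $S(\mi)$ gives compactness. Since $S_t$ is a martingale along Burgers characteristics, this bound propagates up to the time $\tau$. That gives tightness on path space. The Markov property then requires only that principal values exist at later times. This follows from a zero-free region for the generating function of a particle count. For relaxation, symmetry makes the phase a function of $z^2$, and in that variable a straight ray is a valid contour for every $q$.

For $\beta\ge1$ we compare positions rather than gaps. An explicit barrier bounds all displacements, path by path. The coordinatewise maximum and minimum of a family of solutions are a subsolution and a supersolution. Their distance, measured with the weight $(1+x^2)^{-1}$, satisfies Gronwall's inequality. This gives almost sure convergence and uniqueness together.

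Several ideas are borrowed. The parameters, the kernel, the computation for (ii), the ray estimate in Section~\ref{s:kernel} (used here in differentiated form) and the use of the exact saddle come from \cite{AL}. The control of principal values by counting functions is used there too. Compactness of random Herglotz functions appears in \cite{AW}, the method of characteristics in \cite{HL,vSW}, and an edge analogue of \eqref{burgers} in \cite{HZ}. Lemma~\ref{l:count} is a non-Hermitian analogue of the Bernoulli decomposition in \cite{HKPV}. It combines the factorisation in \cite{LPRS} with an argument-variation technique from non-Hermitian orthogonality \cite{BKT}. Order preservation and the logarithmic Lyapunov function are classical \cite[Section 4.3]{AGZ}. Sub- and supersolutions of the Dyson equation are used in \cite{BDLL}. Our envelopes imitate the half-relaxed limits of \cite{BP}, and the weighted estimate is in the spirit of \cite{Kr}. Well-posedness of \eqref{isde} was first proved by Tsai \cite{Tsai}.

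\subsection{Organisation of the paper}
Section~\ref{s:prelim} lists the results we quote and sets up the state space. Sections~\ref{s:kernel}--\ref{s:sine} prove Theorem A. Section~\ref{s:isde}, which is independent of Sections~\ref{s:kernel}--\ref{s:sine}, proves Theorem B.

\section{Preliminaries}\label{s:prelim}

\subsection{Finite systems and determinantal processes}
Besides textbook analysis and stochastic calculus, we quote three facts.
\begin{enumerate}
\item[(F1)] From distinct points, \eqref{dbm} has a unique strong solution, and it never collides \cite[Lemma 4.3.3]{AGZ}.
\item[(F2)] For $\beta=2$ and distinct initial points $x_1,\dots,x_n$, the density at time $t$ is proportional to $\det[y_k^{j-1}]\det[h_t(x_j,y_k)]$. The process is determinantal with kernel
\[
\sum_jh_s(x,x_j)\int_\R h_t(-\mi y,u)\prod_{k\ne j}\frac{\mi u-x_k}{x_j-x_k}\dd u-\mathbf 1_{s>t}h_{s-t}(x,y)
\]
\cite[Proposition 2.1 and Section 4.1]{KT}.
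\item[(F3)] A locally bounded kernel determines a determinantal law. If such kernels converge locally uniformly in space on a finite set of times, the laws converge to a determinantal law with the limiting kernel. Indeed, Laplace functionals are Fredholm series, which are dominated by Hadamard's inequality; see \cite{Sosh}.
\end{enumerate}
For a finite system, It\^o's formula and symmetrisation of the double sum show that $S_t(z)=\sum_i(X_i-z)^{-1}$ satisfies \eqref{burgers}, with
\begin{equation}\label{noise}
\dd U_t(z)=-\sum_i(X_i-z)^{-2}\dd B_i,\qquad \sum_i|X_i-z|^{-4}\le\frac{\Im S_t(z)}{(\Im z)^3}.
\end{equation}

\subsection{Parameter space}
Let $\cS$ be the set of functions
\[
S(z)=a+gz+\sum_{x\in\xi}\Big(\frac1{x-z}-\frac x{1+x^2}\Big)=a+\int_{\R\cup\{\infty\}}\frac{1+xz}{x-z}\,\nu(\mathrm dx),
\]
where $a\in\R$, $g\ge0$, $\xi\in\M$, and the measure $\nu=(1+x^2)^{-1}\xi+g\delta_\infty$ is finite. Write $\xi_S$, $g_S$ and $\tau_S=1/g_S$. We give $\cS$ the topology of locally uniform convergence on $\HH$. By the continuity theorem for Herglotz functions, this is convergence of $a$ together with weak convergence of $\nu$ on the circle $\R\cup\{\infty\}$. Since $S(\mi)=a+\mi\nu(\R\cup\{\infty\})$ and $\M$ is vaguely closed, we have:
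\begin{enumerate}
\item[(S1)] $S_N\to S$ if and only if $\xi_{S_N}\to\xi_S$ and $S_N(\mi)\to S(\mi)$. Convergence is then locally uniform on $\C\setminus\xi_S$.
\item[(S2)] The sets $\{|S(\mi)|\le K\}$ are compact. For $z$ in a compact subset of $\HH$, $|S(\mi)|\le C|S(z)|$ uniformly in $S$.
\item[(S3)] $\Im S(\mi R)/R=g+\sum_x(x^2+R^2)^{-1}$ decreases to $g$ as $R\to\infty$. Hence $\{\tau_S>T\}$ is open.
\end{enumerate}

For $\upsilon\in\Upsilon_b$, let $\alpha$ run over the reciprocals of the roots outside $[-b,b]$. Then
\[
S_\upsilon(z):=-\frac{E_\upsilon'(z)}{E_\upsilon(z)}=\gamma_1+\delta z+\sum_{|x|<b}\frac1{x-z}+\sum_\alpha\frac{\alpha^3z^2}{1-\alpha z}
\]
lies in $\cS$ and has $g=\gamma_2$. The $j$th reciprocal of either sign satisfies $\alpha^2\le\delta/j$. So $\upsilon\mapsto S_\upsilon$ is continuous by dominated convergence. From now on we work in $\cS$, where each $S$ determines an entire function $E$ with $-E'/E=S$ up to a constant factor.

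For $\xi\in\mathfrak N$, the state defining $\Xi_\xi$ is $S^\xi(z)=\lim_{\mathbb N\ni R\to\infty}\sum_{|x|\le R}(x-z)^{-1}$. Let $\cS_0$ be the set of $S^\xi$ with $\xi$ finite and simple.

\begin{lemma}\label{l:dense}
$\cS_0$ is dense in $\cS$.
\end{lemma}
\begin{proof}
The closure of $\cS_0$ contains $S^\xi$ for every finite $\xi$, so it is closed under addition. Placing $m$ points at $m/a$ gives the limit $a$ as $m\to\infty$. Placing $m$ points at each of $\pm\sqrt{2m/g}$ gives the limit $gz$. It remains to truncate the series defining $S$.
\end{proof}

Let $\Gamma$ be the positively oriented boundary of $\{|\Im z|<\max(1,|\Re z|/\sqrt3)\}$. Put
\[
H(z,w)=\frac1{\sqrt{st}}\exp\Big(\frac{(w-y)^2}{2t}-\frac{(z-x)^2}{2s}\Big).
\]
For $0<s,t<\tau_S$, the kernel of \cite{AL} is
\begin{equation}\label{kernel}
\K_S(s,x;t,y)=\int_\Gamma\frac{\mathrm dz}{2\pi\mi}\int_{\mi\R}\frac{\mathrm dw}{2\pi\mi}\frac{H(z,w)}{w-z}\frac{E(w)}{E(z)}
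+\int_{-\mi}^{\mi}H(w,w)\frac{\mathrm dw}{2\pi\mi}-\mathbf 1_{s>t}h_{s-t}(x,y),
\end{equation}
and $\K_\upsilon=\K_{S_\upsilon}$. The factor $1/|w-z|$ is locally integrable on $\Gamma\times\mi\R$; absolute convergence is proved below. By Cauchy's formula in $z$, the first two terms add up to
\begin{equation}\label{divided}
\mathfrak A_S(s,x;t,y)=\int_\Gamma\frac{\mathrm dz}{2\pi\mi}\int_{\mi\R}\frac{\mathrm dw}{2\pi\mi}\,H(z,w)\frac{E(w)/E(z)-1}{w-z}.
\end{equation}
This integrand has no pole at $z=w$. For $S\in\cS_0$, summing its residues at the roots gives the kernel in (F2).

\section{Correlation kernels}\label{s:kernel}

\subsection{Locally uniform convergence}
\begin{proposition}\label{p:kernel}
If $S_N\to S$ in $\cS$, then $\mathfrak A_{S_N}\to\mathfrak A_S$ locally uniformly in $s,t\in(0,\tau_S)$ and $x,y\in\R$.
\end{proposition}
\begin{proof}
Fix $T<\tau_S$ and $G\in(g_S,1/T)$. By (S3) there is $R\ge1$ such that $G_N:=\Im S_N(\mi R)/R<G$ for large $N$. Normalise $|E_N(\mi)|=1$. By (S1), the ratios $E_N(w)/E_N(z)=\exp\int_w^zS_N$ converge locally uniformly off $\xi_S$. It remains to find a majorant.

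For $u>0$ we have $\partial_u\log|E_N(\mi u)|=\Im S_N(\mi u)$. This is nonnegative, and at most $Gu$ for $u\ge R$. Hence $|E_N(\mi u)|\le Ce^{Gu^2/2}$ on $\R$.

The upper rays of $\Gamma$ are $z=re^{\mi\pi/6}$ and $z=re^{5\mi\pi/6}$ with $r\ge2$. On them $z^3=\mi r^3$, $\Re z^2=r^2/2$ and $|z/(x-z)|\le2$ for real $x$. We have the identity
\[
zS_N(z)=z\Re S_N(\mi R)+G_Nz^2+\sum_{x\in\xi_{S_N}}\frac{z^3+R^2z}{(x-z)(x^2+R^2)}.
\]
The terms with $z^3$ have negative real part. Therefore
\[
r\partial_r\log|1/E_N(z)|=\Re(zS_N(z))\le Cr+Gr^2/2+2R^2G.
\]
So $|1/E_N(z)|\le Ce^{C|z|+G\Re z^2/2}$ on these rays, and by conjugation and compactness on all of $\Gamma$. As $G<1/T$, the first integrand in \eqref{kernel} is at most $Ce^{-c|z|^2-c|w|^2}/|w-z|$, locally uniformly in $s,t\in(0,T]$ and $x,y\in\R$. Dominated convergence applies.
\end{proof}

\subsection{Dependence on the gamma parameters}\label{s:gamma}
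Put $t^*=t/A_t$ and $y^*=(y+\gamma_1t)/A_t$, and define $s^*,x^*$ likewise. Comparing coefficients gives
\[
\frac{(w-y)^2}{2t}-\gamma_1w-\frac{\gamma_2w^2}2=\frac{(w-y^*)^2}{2t^*}+k(t,y),
\]
with $k$ independent of $w$. For $s>t$, Gaussian integration gives $h_{s-t}(x,y)=(2\pi\mi)^{-1}\int_{\mi\R}H(w,w)\dd w$. Thus all three terms of \eqref{kernel} transform in the same way:
\[
\K^{\gamma_1,\gamma_2}(s,x;t,y)=\frac{e^{k(t,y)-k(s,x)}}{\sqrt{A_sA_t}}\,\K^{0,0}(s^*,x^*;t^*,y^*).
\]
The exponentials cancel in correlation determinants, and the remaining factor is the Jacobian. Since the processes exist by Theorem~\ref{t:path}, this proves Theorem A(ii).

\section{Convergence on path space}\label{s:path}

\begin{lemma}\label{l:char}
Let $S_t$ be the transform of a finite system with $\beta=2$. Suppose that $0<\eps<1$, $y>2T/\eps$ and $T\Im S_0(\mi y)\le(1-\eps)y$. With probability at least $1-8/(\eps y)^2$, for every $t\le T$ there is a point $z_t$ with
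\[
\Im z_t\ge\eps y/2,\qquad|z_t-\mi y|\le T(|S_0(\mi y)|+1),\qquad|S_t(z_t)-S_0(\mi y)|\le1.
\]
\end{lemma}
\begin{proof}
Solve $\dot z_t=-S_t(z_t)$ from $z_0=\mi y$, and stop when $\Im z_t=\eta:=\eps y/2$. The drift in \eqref{burgers} is $S_t\partial_zS_t$, so $M_t=S_t(z_t)-S_0(\mi y)$ is a local martingale. By \eqref{noise},
\[
\langle M,\overline M\rangle_t\le\int_0^t\frac{-\Im\dot z_s}{(\Im z_s)^3}\dd s\le\frac1{2\eta^2}.
\]
Doob's inequality gives $\PP(\sup|M|>1)\le2/\eta^2$. If $\sup|M|\le1$, then $\Im z_t\ge\eps y-T>\eta$ for $t\le T$. So the curve is not stopped before $T$, and the three bounds follow.
\end{proof}

\begin{theorem}\label{t:path}
For each $S\in\cS$ there is a continuous $\M$-valued process on $[0,\tau_S)$, starting from $\xi_S$, which is determinantal with kernel $\K_S$ at positive times. For $S\in\cS_0$ it is Dyson Brownian motion. Its law on $C([0,T],\M)$ is continuous in $S$ on $\{\tau_S>T\}$.
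\end{theorem}
\begin{proof}
First let $S_N\in\cS_0$ and $S_N\to S$ with $\tau_S>T$. Choose $\eps>0$ with $Tg_S<1-\eps$. By (S3), for each large $y$, Lemma~\ref{l:char} applies to all large $N$. Its points $z_t$ lie in a compact subset of $\HH$ independent of $N$. By (S2), the variables $\sup_{t\le T}|S_t^N(\mi)|$ are tight.

Stop $S^N$ when $|S_t^N(\mi)|$ reaches $K$. The stopped process lives in a compact subset of $\cS$. There the drift and bracket density of $S_t^N(z)$ are bounded for each $z\in\HH$, by \eqref{burgers} and \eqref{noise}. So each stopped evaluation is tight in $C([0,T],\C)$. Countably many evaluations generate the topology, hence $S^N$ is tight in $C([0,T],\cS)$. By (S1), the configuration processes are tight in $C([0,T],\M)$.

Proposition~\ref{p:kernel} and (F3) show that every limit has kernel $\K_S$, and every limit starts from $\xi_S$. So the laws converge to a limit depending only on $S$. By Lemma~\ref{l:dense} this defines the process for every $S$, consistently in $T$. For a general sequence $S_N\to S$, choose $S_N'\in\cS_0$ within $1/N$ of $S_N$, with law within $1/N$ of that of $S_N$ in the Prokhorov metric. The case just proved gives continuity.
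\end{proof}

\begin{lemma}\label{l:sep}
Under the additional hypotheses of Theorem A(iii), $\gamma_2(\upsilon)=0$.
\end{lemma}
\begin{proof}
Take a nonzero $x\in\xi$, points $x^N\in\xi^N$ tending to $x$, and $R=2|x|$. For large $N$ we have $|y^2-(x^N)^2|\le y^2+R^2$. So (S3) and \eqref{sep} give
\[
\gamma_2(\upsilon)\le\lim_N\sum_{y\in\xi^N}\frac1{y^2+R^2}\le\eps_{\rm sep}(|x|/2)+\frac2{R^2}.
\]
Let $|x|\to\infty$ in $\xi$.
\end{proof}

\section{The Markov property}\label{s:markov}

\subsection{Particle counts}
\begin{lemma}\label{l:count}
Let $Z$ be the number of particles in a bounded interval $J$ at time $t>0$, for a finite system with $\beta=2$. Then $Z$ is distributed as a sum of independent $\{0,1,2\}$-valued variables. In particular $\operatorname{Var}Z\le2\E Z$, and $\|Z-\E Z\|_k\le C_k(1+\E Z)^{1/2}$ for $k\ge2$.
\end{lemma}
\begin{proof}
We show that $\E\zeta^Z\ne0$ when $\Re\zeta>0$. The polynomial $\E\zeta^Z$ is then a product of linear and quadratic factors with nonnegative coefficients, which is the first claim. The moment bounds follow from independence and Rosenthal's inequality.

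By (F2) and Andr\'eief's identity, $\E\zeta^Z$ is a constant multiple of
\[
\det\Big[\int y^{k-1}\zeta^{\mathbf 1_J(y)}h_t(x_j,y)\dd y\Big]_{j,k=1}^n.
\]
Suppose this vanishes. Then there is a complex polynomial $P\ne0$ of degree less than $n$ such that each function $f_\alpha=\Re(e^{\mi\alpha}P\zeta^{\mathbf 1_J})$, $\alpha\in\R$, is orthogonal to all the $h_t(x_j,\cdot)$.

Write $P=P_1P_2$, where $P_1$ is real and $P_2$ has no real zeros. The function $\omega=\arg P_2+\mathbf 1_J\arg\zeta$ on $\R$ has total variation at most
\[
\pi\deg P_2+2|\arg\zeta|<\pi(\deg P_2+1).
\]
Fill in its two jumps by segments. The number of times it meets $\pi/2-\alpha+\pi\Z$, averaged over $\alpha\in(0,\pi)$, is its variation divided by $\pi$. So for some $\alpha$ this number is at most $\deg P_2$. Then $f_\alpha=P_1|P_2\zeta^{\mathbf 1_J}|\cos(\alpha+\omega)$ is nonzero almost everywhere and changes sign at most $n-1$ times.

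Up to positive factors, the $h_t(x_j,\cdot)$ are $n$ distinct real exponentials, so they form a Chebyshev system. Some real combination of them therefore has the same sign as $f_\alpha$ almost everywhere. This contradicts orthogonality.
\end{proof}

\subsection{Proof of Theorem A(iv)}
We may assume $1\le q<2$. Let $\Xi=\Xi_\xi$, and let $\Xi^N$ be the finite system started from $\xi|_{[-N,N]}$, with transform $S_t^N$. Since $S_0^N\to S^\xi$, Theorem~\ref{t:path} gives $\Xi^N\to\Xi$ in law. Fix $t>0$. The constants below do not depend on $N$.

By symmetry, $|S_0^N(\mi y)|=\sum_xy/(x^2+y^2)\le Cy^{q-1}$ for $y\ge1$. Apply Lemma~\ref{l:char} with $\eps=1/2$ and $y$ large. With probability at least $1/2$ we have $\Im z_t\ge y/4$, $|z_t|\le2y$, and so
\[
\Xi^N(t)([-y,y])\le36y\Im S_t^N(z_t)\le Cy^q.
\]
Since $\operatorname{Var}Z\le2\E Z$, Chebyshev's inequality turns this into a bound on the mean.

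Put $\Delta(r)=\Xi^N(t)((0,r])-\Xi^N(t)([-r,0))$. It has mean zero by symmetry. With Lemma~\ref{l:count} we obtain
\begin{equation}\label{counts}
\E\,\Xi^N(t)([-r,r])\le Cr^q,\qquad\|\Delta(r)\|_k\le C_kr^{q/2},\qquad r\ge1.
\end{equation}
The limit $\Xi(t)$ has a one-point density, hence no fixed atoms. So \eqref{counts} holds for it too, by Fatou's lemma.

Consider either $\Xi^N(t)$ or $\Xi(t)$. The first bound gives $\E\sum_{|x|>R}x^{-2}\le CR^{q-2}$. Integration by parts gives
\[
\sum_{R<|x|\le R'}\frac1x=\frac{\Delta(R')}{R'}-\frac{\Delta(R)}R+\int_R^{R'}\frac{\Delta(r)}{r^2}\dd r.
\]
By \eqref{counts}, the integral converges absolutely as $R'\to\infty$, almost surely. Taking $k(1-q/2)>1$ and applying Borel--Cantelli shows that $\Delta(R')/R'\to0$ along the integers. Hence $\Xi(t)\in\mathfrak N$ almost surely. Also, with the sum taken as a principal value,
\[
\E\Big|\sum_{|x|>R}\frac1{x-\mi}\Big|\le CR^{q/2-1},
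\]
uniformly in $N$ and for the limit. The sums over $|x|\le R$ converge in law jointly with the processes. By (S1) it follows that
\begin{equation}\label{joint}
(\Xi^N,S_t^N)\longrightarrow(\Xi,S^{\Xi(t)})\quad\text{in law}.
\end{equation}

Let $\Psi$ be a bounded continuous function of the path up to time $t$, and let $\phi$ be bounded and continuous on $\M$. Let $F(S)$ be the expectation of $\phi$ at time $s$ for the process started from $S$. By Theorem~\ref{t:path}, $F$ is continuous on the open set $\{\tau_S>s\}$, which contains $S_t^N$ and $S^{\Xi(t)}$. Finite systems are Markov, so
\[
\E[\Psi(\Xi^N)\phi(\Xi^N(t+s))]=\E[\Psi(\Xi^N)F(S_t^N)].
\]
By \eqref{joint}, this passes to the limit $\E[\Psi(\Xi)\phi(\Xi(t+s))]=\E[\Psi(\Xi)F(S^{\Xi(t)})]$. That is the stated Markov property.\qed

\section{The long-time sine-kernel limit}\label{s:sine}
Assume \eqref{power}, so that $E(z)=z^\epsilon\prod_j(1-z^2/a_j^2)$. Write $n=n_T$, $\sigma=\sigma_T$ and $L=n\sigma=\sqrt{Tn}$. Then $n\to\infty$ and $a_n\le L<a_{n+1}$. Hence $n\sim cL^q$ and $L^{2-q}\sim cT$.

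\subsection{The saddle and the contour}
Let $\nu_T=n^{-1}\sum_{x\in\xi}\delta_{x/L}$, so that $\nu_T([-1,1])\ge2$. Since $\xi([-r,r])\sim2cr^q$, as $y\to\infty$ we have
\[
\sum_{x\in\xi}\frac1{x^2+y^2}\sim2cq\,y^{q-2}\int_0^\infty\frac{u^{q-1}}{1+u^2}\dd u=c\,u_q^{2-q}y^{q-2}.
\]
So the decreasing function $v\mapsto\int(a^2+v^2)^{-1}\nu_T(\mathrm da)=T\sum_x(x^2+L^2v^2)^{-1}$ converges pointwise to $(u_q/v)^{2-q}$. For large $T$ it equals $1$ at a unique point $v=v_T$, and $v\to u_q$.

Put $\lambda=\zeta^2+v^2$ and $\ell(\lambda)=\Re\lambda+\log|1-\lambda|$. The choice of $v$ gives the exact identity
\begin{equation}\label{phase}
F(\zeta):=\frac{\Re\lambda}2+\frac1n\log\Big|\frac{E(L\zeta)}{E(\mi Lv)}\Big|=\frac12\int\ell\Big(\frac\lambda{a^2+v^2}\Big)\nu_T(\mathrm da).
\end{equation}
Let $m(\lambda)=\min(|\lambda|,|\lambda|^2)$. For real $\lambda\le1$ we have $\ell(\lambda)\le-c_0m(\lambda)$. Also
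\[
\partial_r\ell(re^{\mi\varphi})=\frac{r(r\cos\varphi-\cos2\varphi)}{|1-re^{\mi\varphi}|^2}.
\]
Thus $\ell\ge0$ on the sectors $\pi/4\le|\varphi|\le\pi/3$, $\ell(\lambda)\ge c_0|\lambda|$ far out in them, and $\ell\ge c_0m$ on the rays $\varphi=\pm\pi/3$.

Define the contour
\[
\mathcal C_v=\{\zeta:\zeta^2+v^2\in e^{\pm\mi\pi/3}[0,\infty)\},
\]
oriented like $\Gamma$. It consists of two conjugate curves which avoid $\R$ and are asymptotic to the rays of $\Gamma$. They meet $\mi\R$ only at $\pm\mi v$, where each half of a curve makes an angle $\pi/3$ with $\mi\R$. The integrand in \eqref{phase} has a constant sign on $\mi\R$, where $\lambda\le v^2$, and on $\mathcal C_v$. Keeping only $|a|\le1$ gives, with $c_1>0$ independent of large $T$,
\begin{equation}\label{descent}
F\le-c_1m(\lambda)\ \text{ on }\mi\R,\qquad F\ge c_1m(\lambda)\ \text{ on }\mathcal C_v.
\end{equation}

\subsection{Proof of Theorem A(v)}
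Let $(s,t,X,Y)$ range over a compact set, and put $T_s=T+\sigma^2s$. Then
\[
\frac{(L\zeta-\sigma X)^2}{2T_s}=\frac{n\zeta^2}2+P_{s,X}(\zeta),\qquad P_{s,X}(\zeta)=\frac{X^2-2nX\zeta-ns\zeta^2}{2(n+s)}.
\]
Here $|P_{s,X}(\zeta)|\le C(1+|\zeta|^2)$, and $P_{s,X}(\zeta)\to-X\zeta-s\zeta^2/2$ locally uniformly.

Substitute $z=L\zeta$ and $w=L\omega$ in \eqref{divided}. The integrand is holomorphic in $\zeta$ off $\R$, so we may move $\Gamma/L$ to $\mathcal C_v$. To justify this at infinity, join the contours by the arcs $\zeta^2=re^{\pm\mi\pi/3}-u^2$, $0\le u\le v$. For large $r$, $\lambda$ lies in the sectors above on these arcs, so $F\ge c_1|\lambda|$. For large $n$ their contribution therefore vanishes as $r\to\infty$.

Now evaluate the term $-1$ in \eqref{divided} by Cauchy's formula. This gives
\[
\sigma\,\mathfrak A_{S^\xi}(T_s,\sigma X;T_t,\sigma Y)=\frac n{\sqrt{(n+s)(n+t)}}\Big(\int_{-\mi v}^{\mi v}e^{P_{t,Y}(\omega)-P_{s,X}(\omega)}\frac{\mathrm d\omega}{2\pi\mi}+J\Big),
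\]
where
\[
|J|\le C\int_{\mathcal C_v}\int_{\mi\R}e^{n(F(\omega)-F(\zeta))+C|\zeta|^2+C|\omega|^2}\frac{|\mathrm d\omega||\mathrm d\zeta|}{|\omega-\zeta|}.
\]
Rescale both variables by $v$ and use \eqref{descent} together with $|\zeta|^2\le C(1+m(\zeta^2+1))$. We get
\[
|J|\le C\int_{\mathcal C_1}\int_{\mi\R}e^{-(c_2n-C)[m(\zeta^2+1)+m(\omega^2+1)]}\frac{|\mathrm d\omega||\mathrm d\zeta|}{|\omega-\zeta|}.
\]
These contours are fixed and meet transversally, so the right side tends to zero by dominated convergence. The segment integral converges uniformly to the integral in $\K_{\sin}$. Finally $\sigma h_{T_s-T_t}(\sigma X,\sigma Y)=h_{s-t}(X,Y)$ exactly. This proves the kernel statement, and (F3) gives convergence of the processes.\qed

\section{Infinite-dimensional SDEs}\label{s:isde}
Write $\br i=1+|i|$, and discard finitely many $N$. Let $c$ be the mean gap of $\underline x$, and put $\hat x_i^N=x_i^N-(\underline x_i-\underline x_0)+ci$. By (H1) and \eqref{reg}, there are $C$ and $R_0\ge1$, independent of $N$, such that
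\begin{equation}\label{data}
\begin{gathered}
\hat x_{i+1}^N-\hat x_i^N\ge c,\qquad|\hat x_i^N-x_i^N|\le C\br i^\theta,\qquad|x_i^N|\le C\br i,\\
|x_i^N|\ge c|i|/2>b\quad\text{for }|i|>R_0.
\end{gathered}
\end{equation}
Put $\eps_{R,N}=\sum_{|j|>R}1/x_j^N-\gamma$ for $R\ge R_0$. By (H2), as $N\to\infty$ this tends to $\lim_K\sum_{R<|j|\le K}1/x_j=O(R^{\theta-1})$. Hence
\begin{equation}\label{tail0}
\sup_N|\eps_{R,N}|<\infty,\qquad\lim_{R\to\infty}\limsup_{N\to\infty}|\eps_{R,N}|=0.
\end{equation}
We use one comparison, which holds term by term. For strictly increasing $y,y'$ indexed by $J$,
\begin{equation}\label{mono}
y\le y'\ \text{ and }\ y_i=y_i'\quad\Longrightarrow\quad\mu_i^J(y)\le\mu_i^J(y').
\end{equation}

\subsection{A barrier}
\begin{proposition}\label{p:barrier}
Almost surely, for every $T$,
\[
\sup_N\ \sup_{i\in I_N}\ \sup_{t\le T}\ \br i^{-\theta}|X_i^N(t)-x_i^N|<\infty.
\]
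\end{proposition}
\begin{proof}
The $\frac14$-H\"older constants $H_i$ of $B_i$ on $[0,T+1]$ are identically distributed and have all moments. So $H_i^4=O(\br i^\theta)$ almost surely, by Borel--Cantelli. Fix such a sample; the rest of the proof is deterministic. Let $\tilde B_i(t)$ be the average of $B_i$ over $[t,t+\delta_i]$, where $\delta_i=\min(1,(c/(8H_i))^4)$. Then $\tilde B_i$ is $C^1$, and on $[0,T]$, for some $K_0<\infty$,
\[
|B_i-\tilde B_i|\le c/8,\qquad|\tilde B_i'|\le H_i\delta_i^{-3/4}\le K_0\br i^\theta.
\]
Given $\Lambda>0$, take an integer $m\ge R_0$ with $\Lambda(1+T)\le cm^{1-\theta}/4$. Define
\[
Z_i^\pm(t)=\hat x_i^N+B_i(t)-\tilde B_i(t)\pm\Lambda(1+t)(m+|i|)^\theta,\qquad i\in I_N.
\]
All gaps of $Z=Z^\pm$ are at least $c/2$. We claim that, with $n=m+|i|$,
\begin{equation}\label{barrierdrift}
|\mu_i^{I_N}(Z)|\le C(1+\log n)\le C_1n^\theta,
\end{equation}
where $C_1$ does not depend on $N$, $\Lambda$ or $m$.

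The terms with $|j|\le2n$ contribute $O(1+\log n)$, by the gap bound. For $|j|>2n$, \eqref{data} and the choice of $m$ give $|Z_i|+|Z_j-x_j^N|\le Cn^{1-\theta}|j|^\theta$. Hence
\[
\Big|\frac1{Z_i-Z_j}+\frac1{x_j^N}\Big|\le Cn^{1-\theta}|j|^{\theta-2},
\]
and the sum of these bounds is $O(1)$. Finally $\sum_{|j|>2n}1/x_j^N=O(1+\log n)$, by \eqref{data} and \eqref{tail0} with $R=R_0$. This proves \eqref{barrierdrift}.

Choose $\Lambda>K_0+\beta C_1/2$ so large that $Z^-(0)<x^N<Z^+(0)$ for all $N$, and then choose $m$. Suppose that $X^N$ first touches $Z^+$ at a time $t\le T$, in coordinate $i$. The function $Z_i^+-X_i^N$ is $C^1$. By \eqref{mono}, its derivative at $t$ is at least
\[
\Lambda n^\theta-K_0\br i^\theta-\frac\beta2\mu_i^{I_N}(Z^+)>0.
\]
This is impossible at a first contact. The same argument applies to $Z^-$. So $Z^-<X^N<Z^+$ on $[0,T]$ for every $N$.
\end{proof}

\subsection{Convergence of the particle dynamics}
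Let $Y$ be any adapted regular solution of \eqref{isde} with the same Brownian motions. Its existence is not assumed: all references to $Y$ may be omitted. By \eqref{reg}, $Y_i(t)-x_i=O(\br i^\theta)$ on $[0,T]$.

Let $\vartheta=\vartheta_K$ be the first time at which some $|X_i^N-x_i^N|$ or $|Y_i-x_i|$ exceeds $K\br i^\theta$, capped at $T$. Almost surely $\vartheta_K=T$ for large $K$. From now on, constants are deterministic and may depend on $K$ and $T$.

Let $t\le\vartheta$, let $R$ be large, and let $z\in\C$ with $|z|\le2\sqrt R$. For $|j|>R$ we have $(X_j^N-z)^{-1}-1/x_j^N=O((|z|+|j|^\theta)/j^2)$, and similarly for $Y$. Therefore
\begin{equation}\label{tail}
\sum_{|j|>R}\frac1{X_j^N-z}=\gamma+\eps_{R,N}+O(r_R),\qquad\sum_{|j|>R}\frac1{Y_j-z}=O(r_R),\qquad r_R=R^{-1/2}+R^{\theta-1}.
\end{equation}
The second sum is a symmetric principal value; its centre does not matter. In particular $\mu_i(Y)$ is continuous in time.

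\begin{proposition}\label{p:cauchy}
Almost surely each $X_i^N$ converges uniformly on $[0,T]$ to a limit $X_i$, and $Y=X$.
\end{proposition}
\begin{proof}
Let $R$ be large, $W=[-R,R]\cap\Z$ and $L=\sqrt R$. Choose $M=M(R)$ so that, for $N\ge M$,
\[
W\subset I_N,\qquad\max_{i\in W}|x_i^N-x_i|\le R^{-2},\qquad|\eps_{R,N}|\le\limsup_{N'}|\eps_{R,N'}|+R^{-1}.
\]
Take any finite subfamily of $\{X^N:N\ge M\}\cup\{Y\}$. For $i\in W$, let $V_i^+$ and $V_i^-$ be the maximum and minimum of its $i$th coordinates. Both sequences are strictly increasing. We work on $[0,\vartheta]$. The notation $o(1)$ refers to $R\to\infty$, with deterministic bounds that do not depend on the subfamily. Every $y_i\in[V_i^-,V_i^+]$ satisfies
\begin{equation}\label{position}
|y_i-\rho i|\le C\br i^\theta,\qquad\text{and hence}\qquad1+|y_i|\asymp\br i.
\end{equation}

\emph{Step 1: sub- and supersolution.}
The function $V_i^+-B_i$ is a maximum of finitely many $C^1$ functions. It is therefore Lipschitz, and its derivative almost everywhere is the drift of a member attaining the maximum. By \eqref{tail0}, \eqref{tail} and \eqref{mono}, whenever $|V_i^+|\le2L$,
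\[
\frac{\mathrm d}{\mathrm dt}(V_i^+-B_i)\le\frac\beta2(\mu_i^W(V^+)-\gamma)+o(1).
\]
The reverse inequality holds for $V^-$.

Let $\varphi(x)=(1+x^2)^{-1}$ and $f(x)=\varphi(x)\chi(x/L)$. Here $\chi$ is smooth and even, takes values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
D=\sum_{i\in W}\int_{V_i^-}^{V_i^+}f(x)\dd x\ge0.
\]
Apply It\^o's formula and symmetrise the interaction. Since $f\ge0$ and $\sum_if(V_i^\pm)\le C$, there is a local martingale $\mathcal M$ with
\begin{equation}\label{ito}
\dd D\le\dd\mathcal M+\big(G_f(V^+)-G_f(V^-)+o(1)\big)\dd t,
\end{equation}
where
\[
G_f(y)=\frac\beta4\sum_{i,j\in W}f[y_i,y_j]+\frac{2-\beta}4\sum_{i\in W}f'(y_i)-\frac{\beta\gamma}2\sum_{i\in W}f(y_i).
\]
Here $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,x]=f'(x)$.

\emph{Step 2: removing the cutoff.}
The even function $k=\varphi-f$ satisfies $|k(x)|\le C(L+|x|)^{-2}$ and $|k'(x)|\le C(L+|x|)^{-3}$. For $|x|\le|y|$ it follows that
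\[
|k[x,y]|\le C(L+|x|)^{-2}(L+|y|)^{-1}.
\]
Indeed, use the bound on $k$ if $|y|\ge2|x|+L$, and the mean value theorem on $[|x|,|y|]$ otherwise. With \eqref{position} this gives
\[
|G_f(V^\pm)-G_\varphi(V^\pm)|\le\frac{C\log R}L,\qquad\sum_{i\in W}\int_{V_i^-}^{V_i^+}\varphi\le D+CL^{\theta-1}.
\]
Both errors are $o(1)$.

\emph{Step 3: Gronwall's inequality.}
The weight was chosen because $\varphi[x,y]=-(x+y)\varphi(x)\varphi(y)$. The double sum therefore factorises:
\[
G_\varphi(y)=-\frac\beta2\Big(\sum_i\varphi(y_i)\Big)\Big(\gamma+\sum_iy_i\varphi(y_i)\Big)+\frac{2-\beta}4\sum_i\varphi'(y_i).
\]
By \eqref{position}, both bracketed sums are bounded at $y=V^\pm$. For the second, compare with $y_i=\rho i$, where it vanishes by symmetry. The derivatives of $\varphi$, $x\varphi$ and $\varphi'$ are all bounded in modulus by $C\varphi$. Consequently
\[
|G_\varphi(V^+)-G_\varphi(V^-)|\le C\sum_i\int_{V_i^-}^{V_i^+}\varphi.
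\]
So \eqref{ito} becomes $\dd D\le\dd\mathcal M+(CD+e_R)\dd t$, where $e_R>0$ is deterministic and $e_R+D_0=o(1)$. The process $e^{-Ct}D_t+e_R(T-t)$, stopped at $\vartheta$, is a nonnegative supermartingale. Hence $\PP(\sup_{t\le\vartheta}D_t>\eta)\le o(1)/\eta$ for $\eta>0$.

For fixed $i$ and large $R$ we have $V_i^+-V_i^-\le C_iD$. Let the subfamily increase to the whole of $\{X^N:N\ge M\}\cup\{Y\}$, and then let $R\to\infty$. The diameter of the $i$th coordinates of this family, in the uniform norm on $[0,\vartheta]$, tends to zero in probability. It is nonincreasing in $M$, so it tends to zero almost surely. Finally let $K\to\infty$.
\end{proof}

The limit $X$ is continuous, weakly ordered and adapted to the Brownian filtration. It satisfies $|X_i-x_i|\le K\br i^\theta$ on $[0,\vartheta_K]$.

\begin{proposition}\label{p:collision}
Almost surely $X_i(t)<X_{i+1}(t)$ for all $i$ and $t$.
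\end{proposition}
\begin{proof}
Fix $K$, a finite interval $J\subset\Z$, a time $r<T$ and $\delta>0$. Let $\sigma_N$ be the first time from $r$ onwards at which one of the two gaps of $X^N$ adjacent to $J$ is at most $\delta$, capped at $\vartheta\vee r$. We drop the superscript $N$ in the two displayed identities below. On $[r,\sigma_N)$ and for $i\in J$, the quantities $X_i^N$,
\[
e_i=\sum_{k\notin J}(X_i^N-X_k^N)^{-1}\qquad\text{and}\qquad\sum_{k\notin J}(X_i^N-X_k^N)^{-2}
\]
are bounded uniformly in large $N$, by \eqref{data}, \eqref{tail0} and \eqref{tail}.

Call $[r,r']\subset[0,T)$ \emph{isolating} if $\vartheta=T$ and the two gaps of $X$ adjacent to $J$ exceed $\delta$ throughout it. Then $\sigma_N\ge r'$ for large $N$. A collision of $X$ at a time in $(0,T)$ involves a finite maximal block $J$. So it lies inside an isolating interval for some integer $K$ and rational $\delta$, and the endpoints can be taken in any dense set.

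We first show that collision times form a null set. With $i,j$ ranging over $J$,
\[
\frac{\mathrm d}{\mathrm dt}\sum_ii(X_i-B_i)=\frac\beta2\sum_{i<j}\frac{j-i}{X_j-X_i}+\frac\beta2\sum_iie_i.
\]
So $\int_r^{\sigma_N}\sum_{i<j}(X_j^N-X_i^N)^{-1}\dd t$ is almost surely bounded in $N$. By Fatou's lemma, the collision times of $J$ in an isolating interval form a Lebesgue null set. Countably many choices of $J,K,\delta,r,r'$ cover all collisions. By Fubini's theorem, there is a countable dense set of deterministic times $r$ at which, almost surely, $X$ has no collision.

Take such an $r$, and let $Q^N=-\sum_{i<j}\log(X_j^N-X_i^N)$, again over $J$. By It\^o's formula and the identity $\sum_i(\mu_i^J)^2=\sum_{i\ne j}(X_i-X_j)^{-2}$, its drift is
\[
-\frac{\beta-1}2\sum_i(\mu_i^J)^2+\frac\beta2\sum_{i<j}\sum_{k\notin J}\frac1{(X_i-X_k)(X_j-X_k)}.
\]
On $[r,\sigma_N)$ this is at most $C$, and $Q^N\ge-C$. The supermartingale inequality gives, for $\lambda,\lambda_0>0$ and uniformly in large $N$,
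\[
\PP\Big(\sigma_N>r,\ Q^N(r)\le\lambda_0,\ \sup_{[r,\sigma_N]}Q^N\ge\lambda\Big)\le\frac{\lambda_0+C}\lambda.
\]
Suppose that $J$ has a collision during an isolating interval $[r,r']$, and that $\lim_NQ^N(r)<\lambda_0$. Then this event occurs for all large $N$, whatever $\lambda$ is. By Fatou's lemma and $\lambda\to\infty$, that has probability zero. A countable union completes the proof.
\end{proof}

\subsection{The limiting equations}\label{s:finish}
The second estimate in \eqref{tail} used only the displacement bound, so it holds for $X$. By Propositions~\ref{p:cauchy} and~\ref{p:collision}, the sums over $|j|\le R$ converge uniformly in time. Together with \eqref{tail0} and \eqref{tail}, this gives almost surely
\[
\mu_i^{I_N}(X^N)\to\mu_i(X)-\gamma,\qquad S^N\to S,
\]
uniformly on $[0,T]$ and locally uniformly in $z\in\HH$. So $X$ is a strong solution of \eqref{isde}.

We check that $X$ is regular. The first condition in \eqref{reg} follows from Proposition~\ref{p:barrier}. The drift of the gap $X_{i+1}-X_i$ is at most $\beta/(X_{i+1}-X_i)$, because every other particle contributes negatively. Considering the last time before $t$ at which the gap was at most $x_{i+1}-x_i+1$, we get
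\[
X_{i+1}(t)-X_i(t)\le x_{i+1}-x_i+1+\beta T+2\sup_{[0,T]}|B_i|+2\sup_{[0,T]}|B_{i+1}|,\qquad t\le T.
\]
The second condition in \eqref{reg} now follows from the strong law of large numbers for $\sup_{[0,T]}|B_i|^p$. Pathwise uniqueness is the statement $Y=X$ in Proposition~\ref{p:cauchy}.

Finally, define $U$ by \eqref{burgers} and $U_0=0$. It is continuous in $t$ and holomorphic in $z$. By Cauchy's estimates it is the locally uniform limit of the finite fields $U^N$ in \eqref{noise}. On $[0,\vartheta]$, their integrands converge and are bounded by $C\br i^{-2}$, locally uniformly in $z$. So the stochastic integrals converge, and
\[
U_t(z)=-\sum_{i\in\Z}\int_0^t(X_i(s)-z)^{-2}\dd B_i(s).
\]
The times $\vartheta_K$ localise this field for all $z$ at once. Its bracket density is $\sum_i(X_i-z)^{-2}(X_i-w)^{-2}$. This equals the right side of \eqref{bracket}, because
\[
\frac{S_t(z)-S_t(w)}{z-w}=\sum_i\frac1{(X_i-z)(X_i-w)}.
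\]
Theorem B is proved.\qed

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{AL} T. Assiotis and F. Li, Infinite-dimensional Dyson Brownian motion(s), arXiv:2609.26386.
\bibitem{AL2} T. Assiotis and F. Li, On some stochastic evolutions on Laguerre--P\'olya functions, arXiv:2611.08073.
\bibitem{BKT} L. Baratchart, R. K\"ustner and V. Totik, Zero distributions via orthogonality, \emph{Ann. Inst. Fourier} 55 (2005).
\bibitem{BP} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987).
\bibitem{BDLL} C. Bertucci, M. Debbah, J.-M. Lasry and P.-L. Lions, A spectral dominance approach to large random matrices, arXiv:2105.08983.
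\bibitem{Dyson} F. J. Dyson, A Brownian-motion model for the eigenvalues of a random matrix, \emph{J. Math. Phys.} 3 (1962).
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, Determinantal processes and independence, \emph{Probab. Surv.} 3 (2006).
\bibitem{HL} J. Huang and B. Landon, Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential, arXiv:1612.06306.
\bibitem{HZ} J. Huang and L. Zhang, A convergence framework for Airy$_\beta$ line ensemble via pole evolution, arXiv:2411.10586.
\bibitem{KT} M. Katori and H. Tanemura, Non-equilibrium dynamics of Dyson's model with an infinite number of particles, \emph{Comm. Math. Phys.} 293 (2010).
\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970).
\bibitem{LPRS} J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, Central limit theorems, Lee--Yang zeros, and graph-counting polynomials, arXiv:1408.4153.
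\bibitem{Osada} H. Osada, Infinite-dimensional stochastic differential equations related to random matrices, \emph{Probab. Theory Related Fields} 153 (2012).
\bibitem{vSW} P. von Soosten and S. Warzel, Non-ergodic delocalization in the Rosenzweig--Porter model, arXiv:1709.10313.
\bibitem{Sosh} A. Soshnikov, Determinantal random point fields, \emph{Russian Math. Surveys} 55 (2000).
\bibitem{Spohn} H. Spohn, Interacting Brownian particles: a study of Dyson's model, in \emph{Hydrodynamic Behavior and Interacting Particle Systems}, Springer, 1987.
\bibitem{Tsai} L.-C. Tsai, Infinite dimensional stochastic differential equations for Dyson's model, \emph{Probab. Theory Related Fields} 166 (2016).
\end{thebibliography}
\end{document}
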